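\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{A short proof of the linear bound on $\beta$ for distance-regular graphs with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $b\geq2$ and $D\geq3$, and put $r=1+b+\cdots+b^{D-1}$. Lv and Koolen proved that it is a Grassmann graph or a bilinear forms graph as soon as $\beta$ reaches an explicit bound that is linear in $r$. For $\alpha\in\{b-1,b\}$ this was already known by work of Metsch.

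We give a short proof of their theorem, with the same bound. One counting statement about large cliques shows both that the graph is geometric and that it contains a partial geometry. The integrality condition for this partial geometry then forces $\alpha\in\{b-1,b\}$.
\end{abstract}

\section{Introduction}
Our terminology is that of \cite{bcn89,dkt}, and the notions we need are recalled in Section~\ref{prelim}. Let $\Gamma$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\geq3$ and $b\geq1$, and write $r=1+b+\cdots+b^{D-1}$. The case $b=1$ was settled by Terwilliger \cite[Theorem~6.1.1]{bcn89}. For $b\geq2$, Metsch \cite{metsch} bounded $\beta$ for all such graphs other than the Grassmann graphs and the bilinear forms graphs. His bound is quadratic in $r$ in general, and linear in $r$ when $\alpha\in\{b-1,b\}$. Lv and Koolen \cite{LK} obtained a linear bound for every $\alpha$. In \cite{LK2} they went on to study geometric distance-regular graphs without assuming classical parameters.

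The purpose of this paper is to give a simpler proof of the main result of \cite{LK}, which reads as follows.

\begin{theorem}[{\cite[Theorem~1]{LK}}]\label{main}
Suppose that $\Gamma$ is distance-regular with classical parameters $(D,b,\alpha,\beta)$, where $D\geq3$ and $b\geq1$, and put $r=1+b+\cdots+b^{D-1}$. Then $\Gamma$ falls under one of these cases:
\begin{enumerate}
\item $\Gamma$ is a Johnson graph, a Hamming graph, a Doob graph, a halved cube or the Gosset graph;
\item $\Gamma$ is a Grassmann graph or a bilinear forms graph;
\item $b\geq2$ and
\[
\beta<\frac{2b+4}{2b+3}\,r\,\max\bigl\{(b+2)(\alpha b+b+\alpha),\ (b+1)(b^2+b+2)-3\bigr\}.
\]
\end{enumerate}
\end{theorem}

As in \cite{LK}, the case $b=1$ is taken from Terwilliger and the cases $\alpha\in\{b-1,b\}$ from Metsch. The task is to exclude every other value of $\alpha$, and we do this in full, without using any result proved in \cite{LK}.

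Our starting point, as in \cite{LK,metsch}, is a partition of the edges into large cliques, called lines. We say that two lines are close if every vertex of one is within distance 2 of every vertex of the other. The central fact is Proposition~\ref{els}: if a vertex $x$ has distance 1 from a line $K$, then exactly $b+1$ lines through $x$ are close to $K$. Because closeness is symmetric, all vertices lie on equally many lines, and it follows at once that $\Gamma$ is geometric. The same proposition yields a partial geometry inside $\Gamma$. Its integrality condition says that
\[
\beta+b-\alpha\quad\mbox{divides}\quad b(b+1)(b-\alpha)(b-\alpha-1),
\]
and $\beta$ is too large for this unless the product vanishes.

\begin{remark}\em
\begin{enumerate}
\item Several steps of \cite{LK} are no longer needed. These are the SPLS properties, the estimate for the number of Delsarte vertices, the second proof of the equal line set (ELS) property, and the geodetic closure of the strongly regular subgraphs. We also do not need the Bose--Neumaier classification of strongly regular graphs with given smallest eigenvalue, or the characterization of dual polar graphs used there for $\alpha=0$.
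\item The counts in Lemma~\ref{counts} and Proposition~\ref{els} are condensed from Claims 1--5 in \cite[Section~5]{LK}, which follow Metsch \cite{metsch}. The double count in Theorem~\ref{geometric} is a symmetric version of Claim 6 there. The rank of the incidence matrix is used in \cite{LK}, where the idea is credited to \cite{LTK}.
\item The partial geometry in Theorem~\ref{pg} lives on the subgraph $\Sigma(x,y)$ of \cite[Section~6]{LK}, and our Claim 1 adapts an argument from that section. Subgraphs of this kind originate with Shult and Yanushka \cite{ShYa} and Brouwer and Wilbrink \cite{BrWi}.
\end{enumerate}
\end{remark}

The paper is organized as follows. Section~\ref{prelim} collects the known results that we use. Section~\ref{pls} constructs the lines, and Section~\ref{secels} proves the central proposition. In Section~\ref{secgeom} we deduce that $\Gamma$ is geometric, and in Section~\ref{secpg} we find the partial geometry. Theorem~\ref{main} is proved in Section~\ref{secmain}.

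\section{Definitions and preliminaries}\label{prelim}
Graphs are finite and simple. We write $d(x,y)$ for the distance between two vertices and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, with $\Gamma(x)=\Gamma_1(x)$. For a set $T$ of vertices, $d(x,T)$ is the least distance from $x$ to a vertex of $T$.

\subsection{Distance-regular graphs with classical parameters}
A connected graph $\Gamma$ of diameter $D$ is \emph{distance-regular} if, whenever $d(x,y)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbours of $y$ at distance $i-1$, $i$, $i+1$ from $x$ depend only on $i$. Its valency is $k=b_0$. Put $[j]=1+b+\cdots+b^{j-1}$ and $r=[D]$. Then $\Gamma$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
b_i=(r-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]).
\]

Assume that $D\geq3$ and $b\geq1$. Then $b$ is an integer and the smallest eigenvalue of $\Gamma$ is $-r$, see \cite[Proposition~6.2.1, Corollary~8.4.2]{bcn89}. We have
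\[
k=\beta r,\qquad c_2=(b+1)(\alpha+1),\qquad c_3=(b^2+b+1)(1+\alpha(b+1)).
\]
The number $\alpha(b+1)=c_2-b-1$ is an integer, and it exceeds $-1$ because $c_3>0$. Hence $\alpha\geq0$. As $a_1+1=\beta+\alpha(r-1)$ and $k-b_2=(b+1)(\beta+\alpha(r-b-1))$, we obtain
\begin{equation}\label{basic}
(b+1)\beta\ \leq\ k-b_2\ \leq\ (b+1)(a_1+1).
\end{equation}
In particular $a_1+1\geq\beta$. The next lemma is the Delsarte bound for these graphs.

\begin{lemma}[cf.~{\cite[Proposition~4.4.6]{bcn89}}]\label{delsarte}
Every clique $C$ of $\Gamma$ satisfies $|C|\leq\beta+1$. If $|C|=\beta+1$, then each vertex $x$ with $d(x,C)=1$ has exactly $\alpha+1$ neighbours in $C$.
\end{lemma}
\pf By \cite[Proposition~4.4.1]{bcn89}, applied to the eigenvalue $-r$, there are unit vectors $\overline y$, one for each vertex $y$, with inner products $(\overline y,\overline z)=u_{d(y,z)}$. Here $ku_1=-r$ and $1+a_1u_1+b_1u_2=-ru_1$, so that $u_1=-\frac1\beta$ and $u_2=\frac{\alpha+1}{\beta(\beta-\alpha)}$. The vector $\sum_{y\in C}\overline y$ has squared length $|C|(\beta+1-|C|)/\beta$. This gives the bound, and shows that the vector is zero when $|C|=\beta+1$. In that case the number $\phi$ of neighbours of $x$ in $C$ satisfies $\phi u_1+(\beta+1-\phi)u_2=0$, that is, $\phi=\alpha+1$.
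\qed

Cliques with $\beta+1$ vertices are called \emph{Delsarte cliques}, and $\Gamma$ is \emph{geometric} if some family of Delsarte cliques partitions its edges.

We state Metsch's result for $\alpha\in\{b-1,b\}$ in the form quoted in \cite{LK}. It is used only in the last step of the proof.

\begin{theorem}[{\cite[Corollary~1.3]{metsch}}]\label{twocases}
Suppose that $\Gamma$ is distance-regular with classical parameters $(D,b,\alpha,\beta)$, where $D\geq3$ and $b\geq2$.
\begin{enumerate}
\item If $\alpha=b-1$ and $(2b-1)\beta\geq(2b^4+2b^3+2b^2+b-1)r$, then $\Gamma$ is a bilinear forms graph.
\item If $\alpha=b$ and $\beta\geq\frac83(b^2+2b)r$, then $\Gamma$ is a Grassmann graph.
\end{enumerate}
\end{theorem}

\subsection{Partial geometries}
A \emph{partial linear space} is a system of points and lines in which two points lie on at most one common line. Let $m,n,a$ be positive integers. A \emph{partial geometry} $pg(m,n,a)$ is a partial linear space in which each line has $m+1$ points, each point is on $n+1$ lines, and each point off a line $K$ is on exactly $a$ lines that meet $K$. Its collinearity graph has the eigenvalue $m-a$ with multiplicity
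\[
\frac{mn(m+1)(n+1)}{a(m+n+1-a)},
\]
which gives the following classical condition.

\begin{lemma}[Bose \cite{bose}]\label{integral}
If a $pg(m,n,a)$ exists, then $m+n+1-a$ divides $mn(m+1)(n+1)$.
\end{lemma}

\section{Partial linear spaces}\label{pls}
The lines come from Metsch's version of the Bose--Laskar argument.

\begin{theorem}[{\cite[Result~2.1]{metsch}}]\label{lines}
Let $e,s$ be positive integers. Let $G$ be a $k$-regular graph in which adjacent vertices have exactly $\lambda$ common neighbours, and vertices at distance $2$ have exactly $e+1$. Suppose that
\[
\lambda+1>(2s-1)e\qquad\mbox{and}\qquad(s+1)(\lambda+1)-k>e\binom{s+1}2 .
\]
Call a maximal clique a \emph{line} if it has at least $\lambda+2-(s-1)e$ vertices. Then every edge is in exactly one line, and every vertex is on at most $s$ lines.
\end{theorem}

\emph{From here to the end of Section~\ref{secpg}, $\Gamma$ is a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\geq3$ and $b\geq2$, for which the inequality in Theorem~\ref{main}(3) fails.} Define the integers
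\[
e=c_2-1=\alpha b+b+\alpha,\qquad \gamma=b^3+b^2+2b,\qquad s=\Bigl\lfloor\frac{2b+4}{2b+3}\,r\Bigr\rfloor\geq r .
\]
Our assumption gives
\begin{equation}\label{hyp}
\beta\geq(b+2)es\qquad\mbox{and}\qquad\beta\geq(b^3+2b^2+3b-1)s .
\end{equation}
It follows that
\begin{equation}\label{hyp2}
\beta\geq(e+\gamma)s>b^5 .
\end{equation}
Indeed, if $e\leq b^2+b-1$, then $e+\gamma\leq b^3+2b^2+3b-1$. Otherwise $e\geq b^2+b$, so $(b+1)e\geq\gamma$ and $e+\gamma\leq(b+2)e$.

\begin{lemma}\label{size}
There is a family of maximal cliques of $\Gamma$, called \emph{lines}, such that every edge is in exactly one line, every vertex is on at most $s$ lines, and every line $L$ satisfies
\[
|L|-1>\max\Bigl\{\frac{k-b_2}{b+2},\ s\gamma\Bigr\}.
\]
\end{lemma}
\pf We apply Theorem~\ref{lines} with $\lambda=a_1$. By (\ref{hyp}) we have $a_1+1\geq\beta>2se$. The definition of $s$ gives $s+1-r>\frac{s+1}{2b+4}$, and hence
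\[
(s+1)(a_1+1)-k\geq(s+1-r)\beta>\frac{(s+1)\beta}{2(b+2)}\geq e\binom{s+1}2 .
\]
So the lines exist, and each satisfies $|L|-1>a_1+1-se$. By (\ref{hyp}) and (\ref{basic}), the right-hand side is at least $\frac{b+1}{b+2}(a_1+1)\geq\frac{k-b_2}{b+2}$. By (\ref{hyp2}), it is also at least $s\gamma$.
\qed

\section{The ELS property}\label{secels}
Two sets of vertices are \emph{close} if every vertex of one is within distance 2 of every vertex of the other. We identify a vertex with the set consisting of it. If $x$ is a vertex and $T$ is a vertex or a line, we write $[x,T]$ for the set of lines through $x$ that are close to $T$. Note that two lines that meet are close, and that a line containing a neighbour of $y$ is close to $y$.

\begin{lemma}\label{counts}
The following hold.
\begin{enumerate}
\item If $d(x,y)=2$, then $|[x,y]|\leq b+1$.
\item A vertex off a line has at most $b+1$ neighbours on it. Moreover, $\alpha\leq b$.
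\item If a line $L$ is not close to a vertex $u$, then at most $\gamma$ vertices of $L$ are within distance $2$ of $u$.
\end{enumerate}
\end{lemma}
\pf (1) Exactly $k-b_2$ neighbours of $x$ are within distance 2 of $y$. The sets $L\setminus\{x\}$ with $L\in[x,y]$ are disjoint and consist of such neighbours. By Lemma~\ref{size} there are fewer than $b+2$ of these sets.

(2) Let $d(x,L)=1$. As $L$ is a maximal clique, it contains a vertex $y$ with $d(x,y)=2$. The lines joining $x$ to its neighbours on $L$ are distinct and belong to $[x,y]$, so there are at most $b+1$ of them. Next, every common neighbour of $x$ and $y$ is on a line of $[x,y]$, and each such line contains at most $b+1$ neighbours of $y$. Hence $c_2\leq(b+1)^2$, which means that $\alpha\leq b$.

(3) Let $U$ be the set of these vertices, and assume that $U\neq\emptyset$. Then $L$ contains a vertex $y$ with $d(u,y)=3$, and $U\subseteq\Gamma_2(u)$. The set $W=\Gamma(u)\cap\Gamma_2(y)$ has $c_3$ elements and is disjoint from $L$. Each vertex of $U$ has $c_2$ neighbours in $W$, while by (2) each vertex of $W$ has at most $b+1$ neighbours in $U$. Using $\alpha\leq b$, we find
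\[
|U|\leq\frac{(b+1)c_3}{c_2}=(b^2+b+1)\,\frac{1+\alpha(b+1)}{1+\alpha}\leq\frac{(b^2+b+1)^2}{b+1}=\gamma+\frac1{b+1}.
\]
Hence $|U|\leq\gamma$.
\qed

We come to the central statement. Its second assertion is the ELS property of \cite{LK}.

\begin{proposition}\label{els}
Let $x$ be a vertex and $K$ a line with $d(x,K)=1$. Then $|[x,K]|=b+1$, and $[x,y]=[x,K]$ for every $y\in K\cap\Gamma_2(x)$.
\end{proposition}
\pf The set $K\cap\Gamma_2(x)$ is not empty, and $[x,K]\subseteq[x,y]$ for each of its vertices $y$. By Lemma~\ref{counts}(1) it is therefore enough to show that $|[x,K]|>b$.

Let $\mathcal M$ be the set of lines through $x$ that are not close to $K$. Some line through $x$ meets $K$, so $|\mathcal M|\leq s-1$. Each $M\in\mathcal M$ contains a vertex that is not close to $K$. By Lemma~\ref{counts}(3), at most $\gamma$ vertices of $K$ are close to $M$. In addition, at most $b+1\leq\gamma$ vertices of $K$ are adjacent to $x$. As $|K|>s\gamma$, we can choose $y\in K\cap\Gamma_2(x)$ that is close to no line of $\mathcal M$.

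Now count the $k-b_2$ neighbours of $x$ that are within distance 2 of $y$. A line of $[x,K]$ contains at most $\beta$ of them by Lemma~\ref{delsarte}, and a line of $\mathcal M$ at most $\gamma$ by Lemma~\ref{counts}(3). With (\ref{basic}) and (\ref{hyp2}) this gives
\[
(b+1)\beta\leq k-b_2\leq|[x,K]|\,\beta+s\gamma<\bigl(|[x,K]|+1\bigr)\beta .
\]
Hence $|[x,K]|>b$.
\qed

\section{Geometric distance-regular graphs}\label{secgeom}

\begin{theorem}\label{geometric}
Every line has $\beta+1$ vertices, so $\Gamma$ is geometric. A vertex at distance $1$ from a line has exactly $\alpha+1$ neighbours on it. In particular, $\alpha$ and $\beta$ are integers.
\end{theorem}
\pf Let $t_x$ be the number of lines through a vertex $x$. Take adjacent vertices $x,y$, and let $L$ be the line containing both. We count the pairs $(M,K)$ of close lines, both different from $L$, with $x\in M$ and $y\in K$. For each line $K\neq L$ through $y$, Proposition~\ref{els} shows that $[x,K]$ consists of $L$ and $b$ other lines. So there are $b(t_y-1)$ pairs. By symmetry there are also $b(t_x-1)$ pairs. As $\Gamma$ is connected, all vertices lie on the same number $t\leq s$ of lines.

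Let $A$ be the adjacency matrix of $\Gamma$ and $N$ the vertex-line incidence matrix, so that $NN^T=A+tI$. Every line has more than $s\geq t$ vertices, so there are fewer lines than vertices. Hence $A+tI$ is positive semidefinite and singular. This means that $-t$ is the smallest eigenvalue of $\Gamma$, so $t=r$.

The $r$ lines through a vertex cover its $\beta r$ neighbours, and by Lemma~\ref{delsarte} each covers at most $\beta$ of them. So each line has exactly $\beta+1$ vertices. The remaining assertions follow from Lemma~\ref{delsarte}.
\qed

Let $d(x,y)=2$. Since $c_2=(b+1)(\alpha+1)$, exactly $b+1$ lines through $x$ contain a neighbour of $y$. They all belong to $[x,y]$, so Lemma~\ref{counts}(1) gives
\begin{equation}\label{pencil}
[x,y]=\{L\ni x\mid d(y,L)=1\}\qquad\mbox{and}\qquad|[x,y]|=b+1 .
\end{equation}

\section{A partial geometry in $\Gamma$}\label{secpg}

\begin{theorem}\label{pg}
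There is a set $\mathcal Q$ of lines of $\Gamma$ which, together with the vertices on them, forms a $pg(\beta,b,\alpha+1)$.
\end{theorem}
\pf Fix vertices $x,y_0$ at distance 2, and put $\Pi=[x,y_0]$. Define
\begin{align*}
Y&=\{y\in\Gamma_2(x)\mid[x,y]=\Pi\},\\
\mathcal Q&=\Pi\cup\{K\mbox{ a line}\mid d(x,K)=1,\ [x,K]=\Pi\},
\end{align*}
and let $Q$ be the union of the lines in $\mathcal Q$. By Proposition~\ref{els},
\begin{equation}\label{member}
K\in\mathcal Q\iff y\in Y\qquad\mbox{whenever }d(x,K)=1\mbox{ and }y\in K\cap\Gamma_2(x).
\end{equation}
Hence $Q\cap\Gamma_2(x)=Y$, and by (\ref{pencil}) the lines of $\mathcal Q$ through a vertex $y\in Y$ are those of $[y,x]$. Every other vertex of $Q$ lies on a line of $\Pi$, because a line through $x$ that meets $K$ belongs to $[x,K]$.

\medskip\noindent{\bf Claim 1} Let $M\in\Pi$ and $p\in Q\setminus M$. Then $d(p,M)=1$, and the lines of $\mathcal Q$ through $p$ are the $b+1$ members of $[p,M]$.

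\medskip\noindent{\bf Proof of Claim 1.}
If $p\in Y$, then $M\in[x,p]$. So $d(p,M)=1$ by (\ref{pencil}), and $[p,M]=[p,x]$ by Proposition~\ref{els}, as required.

Otherwise $p$ is a neighbour of $x$, so $d(p,M)=1$, and $p$ lies on a line $L\in\Pi$. Every line of $\mathcal Q$ is close to $M$, and $|[p,M]|=b+1$. So it suffices to find $b+1$ lines of $\mathcal Q$ through $p$.

Take a line of $[y_0,x]$ that does not contain $p$. It has $\beta-\alpha$ vertices in $Y$, and at most $\alpha+1$ of them are adjacent to $p$. As $\beta>2\alpha+1$, some $y\in Y$ is not adjacent to $p$. Since $L\in[x,y]$, we have $d(y,L)=1$ and $x,p\in L\cap\Gamma_2(y)$. Proposition~\ref{els} gives
\[
[y,p]=[y,x]\subseteq\mathcal Q .
\]

We show that the $b+1$ lines of $[p,y]$ are in $\mathcal Q$. This is clear for $L$, so let $K\in[p,y]$ with $K\neq L$. Then $K$ contains $\alpha+1$ neighbours of $x$ and $\alpha+1$ neighbours of $y$, and $p$ is among the former but not among the latter. So some $z\in K$ is adjacent to $y$ and not to $x$. The line through $y$ and $z$ contains the neighbour $z$ of $p$, so it belongs to $[y,p]\subseteq\mathcal Q$. Thus $z\in Q\cap\Gamma_2(x)=Y$, and $K\in\mathcal Q$ by (\ref{member}).
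\qed

The vertex $x$ is on $b+1$ lines of $\mathcal Q$, and by Claim 1 so is every other vertex of $Q$. For $K\in\mathcal Q$ and $p\in Q\setminus K$, let $\nu(p,K)$ be the number of lines of $\mathcal Q$ through $p$ that meet $K$. The following claim finishes the proof.

\medskip\noindent{\bf Claim 2} We have $\nu(p,K)=\alpha+1$ for all $K\in\mathcal Q$ and $p\in Q\setminus K$.

\medskip\noindent{\bf Proof of Claim 2.}
By Theorem~\ref{geometric}, $\nu(p,K)\leq\alpha+1$. Each of the $\beta+1$ vertices of $K$ is on $b$ further lines of $\mathcal Q$, so
\[
\sum_{p\in Q\setminus K}\nu(p,K)=(\beta+1)b\beta .
\]
Neither this sum nor its number of terms depends on $K$. If $K\in\Pi$, then every term equals $\alpha+1$. Indeed, by Claim 1 the vertex $p$ has $\alpha+1$ neighbours on $K$, and the lines joining $p$ to them belong to $[p,K]\subseteq\mathcal Q$. So the average term is $\alpha+1$ for every $K\in\mathcal Q$. As no term is larger, all terms equal $\alpha+1$.
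\qed

\section{Proof of Theorem~\ref{main}}\label{secmain}
If $b=1$, then $\Gamma$ is one of the graphs in Item (1), by Terwilliger's classification \cite[Theorem~6.1.1]{bcn89}. Let $b\geq2$, and suppose that Item (3) fails, so that Sections~\ref{pls}--\ref{secpg} apply. Then $\alpha$ and $\beta$ are integers, and $0\leq\alpha\leq b$.

By Theorem~\ref{pg} and Lemma~\ref{integral}, the integer $\beta+b-\alpha$ divides $b(b+1)\beta(\beta+1)$. Since $\beta\equiv-(b-\alpha)$ modulo this integer, it also divides
\[
b(b+1)(b-\alpha)(b-\alpha-1).
\]
This product is non-negative and less than $b^4$, whereas $\beta+b-\alpha>b^5$ by (\ref{hyp2}). So the product is zero, that is, $\alpha\in\{b-1,b\}$.

If $\alpha=b$, then (\ref{hyp}) gives $\beta\geq4(b^2+2b)r$, and $\Gamma$ is a Grassmann graph by Theorem~\ref{twocases}(2). If $\alpha=b-1$, then (\ref{hyp}) and $b\geq2$ give
\[
(2b-1)\beta\geq(2b^4+3b^3+4b^2-5b+1)r\geq(2b^4+2b^3+2b^2+b-1)r,
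\]
and $\Gamma$ is a bilinear forms graph by Theorem~\ref{twocases}(1). In both cases Item (2) holds.
\qed

\end{document}
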